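# A short proof of the Dovetta–Tentarelli theorem on critical NLS ground states on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dovetta and Tentarelli classified the masses at which the $L^2$-critical NLS energy on a noncompact metric graph, with nonlinearity localized on the compact core, has a ground state. We prove their theorem by completing one square along paths that start at a maximum point. The proof assumes no Gagliardo–Nirenberg inequality and uses neither rearrangements nor the Euler–Lagrange equation. The same computation gives their sharpness theorems, and shows that the extra hypothesis in the last case of their classification cannot be removed.

## 1. Introduction

Let $G$ be a connected metric graph with finitely many edges, including at least one half-line and at least one bounded edge. Loops and multiple edges are allowed. The *compact core* $K$ is the union of the bounded edges. A *terminal edge* is a bounded edge with an endpoint of degree one. The graph has a *cycle covering* if every edge lies on a cycle once the far ends of all half-lines are identified to a single vertex $\infty$.

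The space $H^1(G)$ consists of the continuous real functions on $G$ that are $H^1$ on each edge. Put
$$
M(u)=\int_G u^2,\qquad T(u)=\int_G u'^2,\qquad P(u)=\int_K u^6,\qquad E(u)=\tfrac12T(u)-\tfrac16P(u).
$$
For $\mu>0$ let $\mathcal E(\mu)=\inf\{E(u):M(u)=\mu\}$. A minimizer is a *ground state of mass $\mu$*. The critical masses of the half-line and the line are
$$
\mu_+=\frac{\pi\sqrt3}{4},\qquad \mu_{\mathbb R}=2\mu_+ .
$$
If $u\neq0$ then $T(u)>0$, because $G$ is connected and has infinite length. The *reduced critical mass* is
$$
\mu_K=\inf_{u\ne0}\rho(u),\qquad \rho(u)=M(u)\sqrt{3T(u)/P(u)}\in(0,\infty].
$$
This is the number $\sqrt{3/C_{\mathcal K}}$ of [DT]. The main theorem of that paper is the following.

**Theorem 1** ([DT, Theorem 1.1]). *One has $\mu_+\le\mu_K\le\mu_{\mathbb R}$ and*
$$
\mathcal E(\mu)=0\ \text{ if }\mu\le\mu_K,\qquad
\mathcal E(\mu)<0\ \text{ if }\mu_K<\mu\le\mu_{\mathbb R},\qquad
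\mathcal E(\mu)=-\infty\ \text{ if }\mu>\mu_{\mathbb R}.
$$

*(i) If $G$ has a terminal edge, then $\mu_K=\mu_+$, $\mathcal E(\mu)=-\infty$ for all $\mu>\mu_K$, and there are no ground states.*

*(ii) If $G$ has a cycle covering, then $\mu_K=\mu_{\mathbb R}$ and there are no ground states.*

*(iii) If $G$ has exactly one half-line and no terminal edge, then $\mu_+<\mu_K<\sqrt3$. Ground states of mass $\mu$ exist if and only if $\mu\in[\mu_K,\mu_{\mathbb R}]$.*

*(iv) If $G$ has at least two half-lines, no terminal edge and no cycle covering, then $\mu_+<\mu_K\le\mu_{\mathbb R}$. Provided that $\mu_K\ne\mu_{\mathbb R}$, ground states of mass $\mu$ exist if and only if $\mu\in[\mu_K,\mu_{\mathbb R}]$.*

### Previous work

The only proof I know is the original one; see also the survey [BCT]. It builds on the work of Adami, Serra and Tilli [AST], who treated a nonlinearity acting on all of $G$. It uses:

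- the sharp Gagliardo–Nirenberg inequalities on $\mathbb R$ and $\mathbb R^+$, with knowledge of their extremals;
- decreasing and symmetric rearrangements on graphs;
- the modified Gagliardo–Nirenberg inequality [AST, Lemma 4.4];
- two compactness arguments, one for $E$ and one for the Gagliardo–Nirenberg quotient;
- the Euler–Lagrange equation with its Kirchhoff conditions.

The third item carries the main difficulty. It says that if $G$ has no terminal edge and $M(u)=\mu\le\mu_{\mathbb R}$, then
$$
\int_G u^6\le3\Big(\frac{\mu-\theta}{\mu_{\mathbb R}}\Big)^2T(u)+C_G\sqrt\theta\qquad\text{for some }\theta=\theta(u)\in[0,\mu].
$$
Its proof is a long construction in several steps. Later work on critical problems, such as [D, PS], also relies on it.

### What is new

We replace the first three items by one elementary estimate, Lemma 3, proved from a single identity. One compactness argument then covers all masses, including both endpoints, and the Euler–Lagrange equation is not needed. Sections 2 and 3 contain the whole proof of Theorem 1.

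Besides basic facts about $H^1$ in one dimension, we quote only the edge form of Menger's theorem [Di, §3.3]: *if no single edge separates two given vertices of a finite connected multigraph, then they are joined by two edge-disjoint paths.*

Section 4, which is not needed for Theorem 1, proves the following by the same method.

**Theorem 2.** *Let $\varepsilon>0$.*

*(a) There are graphs of type (iii), and graphs of type (iv), with $\mu_K<\mu_++\varepsilon$.*

*(b) There are graphs of type (iii) with $\mu_K>\sqrt3-\varepsilon$.*

*(c) There is a graph of type (iv) with $\mu_K=\mu_{\mathbb R}$ and no ground state of any mass.*

This contains [DT, Theorems 1.2 and 1.3]. In place of (c), that paper obtains graphs with $\mu_K\ge\mu_{\mathbb R}-\varepsilon$. Part (c) appears to be new, and it shows that the proviso in Theorem 1(iv) is necessary.

**Credit for ideas.** The case $\eta\equiv1$ of identity (4) below is classical. It is the idea behind Sz.-Nagy's sharp inequalities [N] and the Bogomol'nyi and Modica–Mortola bounds [B, MM]. Completing a square with a multiplier that solves a Riccati equation goes back to Legendre. The new ingredient is the multiplier (5), which depends on $u$ and makes the bound work on a path of finite length. Leaving a maximum point in two directions is an idea from [AST]. Steps 1 and 2 and the final rescaling in Step 4 are standard and follow [AST, DT]. The unperturbed test function in Step 5 and the kinds of graph used for Theorem 2(a),(b) come from [DT].

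## 2. An inequality along paths

Replacing $u$ by $|u|$ changes none of $M,T,P$, so we may assume $u\ge0$ throughout.

A *path* is a unit-speed curve along the edges that may revisit points but covers no segment twice. A *ray* is a path defined on $[0,\infty)$. Paths are *non-overlapping* if they share no segment. Along any path, $u$ is an $H^1$ function of arclength. In particular, $u$ tends to $0$ along a ray.

Fix $u\ge0$ with $h:=\max_K u>0$. For $t\ge0$ put
$$
w(t)=t\sqrt{(h^4-t^4)_+},\qquad \Phi(t)=2\sqrt3\int_0^t w(s)\,ds .
$$
Then
$$
\Phi(h)=\mu_+h^4,\qquad 0\le\Phi(t)\le\sqrt3\,h^2t^2,\qquad w(t)^2\ge\frac{h^2-t^2}{\sqrt3}\,\Phi(t).\tag{1}
$$
Indeed, $\Phi(h)=\sqrt3\int_0^{h^2}\sqrt{h^4-r^2}\,dr$ is $\sqrt3$ times the area of a quarter disc of radius $h^2$. The second claim follows from $w(t)\le h^2t$. The third is trivial for $t\ge h$. For $t\le h$ it follows from the second, since $w(t)^2\ge h^2t^2(h^2-t^2)$.

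Define
$$
f=3u'^2+h^4u^2-\mathbf 1_Ku^6,\qquad F(A)=\int_A f .
$$
Then
$$
F(G)=6E(u)+h^4M(u)\tag{2}
$$
and
$$
f\ge3u'^2+w(u)^2\ge0.\tag{3}
$$
The first inequality in (3) is an equality on $K$, and it is strict at points outside $K$ where $u>0$. Since $f\ge0$, the sum of $F$ over non-overlapping paths is at most $F(G)$.

**Lemma 3.** *Let $\gamma$ be a path starting at $x$.*

*(a) If $\gamma$ ends at $y$, then $F(\gamma)\ge\Phi(u(x))-\Phi(u(y))$.*

*(b) If $\gamma$ is a ray and $u(x)>0$, then $F(\gamma)>\Phi(u(x))$.*

*(c) If $\gamma$ has finite length $\ell$, then $\displaystyle F(\gamma)\ge\Phi(u(x))\,\tanh\frac{h^2\ell-M(u)}{\sqrt3}$.*

*Proof.* Let $v=u\circ\gamma$. For every $C^1$ function $\eta$, almost everywhere,
$$
3v'^2+w(v)^2+\big(\eta\,\Phi(v)\big)'=\big(\sqrt3\,v'+\eta\,w(v)\big)^2+\Big[(1-\eta^2)\,w(v)^2+\eta'\,\Phi(v)\Big].\tag{4}
$$

Take $\eta\equiv1$. The bracket vanishes, so integrating and using (3) gives (a), and gives (b) with $\ge$. Equality in (b) would force $\sqrt3\,v'=-w(v)\ge-h^2v$, and hence $v(s)\ge v(0)e^{-h^2s/\sqrt3}>0$ for all $s$. But then (3) is strict on the part of the ray outside $K$, so equality fails.

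For (c), take
$$
\eta(s)=\tanh\Big(\frac1{\sqrt3}\int_s^\ell(h^2-v^2)\Big),\qquad\text{so that}\qquad \eta'=-(1-\eta^2)\,\frac{h^2-v^2}{\sqrt3}.\tag{5}
$$
The bracket in (4) is nonnegative by the last inequality in (1). Since $\eta(\ell)=0$, integration gives $F(\gamma)\ge\eta(0)\Phi(v(0))$. Finally, $\int_0^\ell v^2\le M(u)$. ∎

**Corollary 4.** *Let $u\ne0$ and $h=\max_K|u|$, and let $2\ell$ be the length of the shortest edge. Then*
$$
6E(u)>h^4\big(\mu_+-M(u)\big)\qquad\text{for every }G,\tag{6}
$$
$$
6E(u)>h^4\big(\mu_{\mathbb R}-M(u)\big)\qquad\text{if $G$ has a cycle covering},\tag{7}
$$
$$
6E(u)\ge h^4\Big(\mu_{\mathbb R}\tanh\frac{h^2\ell-M(u)}{\sqrt3}-M(u)\Big)\qquad\text{if $G$ has no terminal edge}.\tag{8}
$$

*Proof.* If $h=0$, then $6E(u)=3T(u)>0$. Otherwise take $u\ge0$ and $x\in K$ with $u(x)=h$. By (2), Lemma 3 and $\Phi(h)=\mu_+h^4$, it suffices to find suitable paths starting at $x$.

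For (6) we need one ray. It exists because $G$ is connected and contains a half-line.

For (7) we need two non-overlapping rays. Make $x$ a vertex, subdividing an edge if necessary. Every edge lies on a cycle, so no single edge separates $x$ from $\infty$, and Menger's theorem applies.

For (8) we need two non-overlapping paths of length $\ell$. Let $e$ be a bounded edge containing $x$. If $e$ is a loop, go both ways round it. Otherwise go both ways along $e$. At most one of the two walks reaches an end of $e$ before covering length $\ell$. That end has degree at least two, so the walk can be completed along another edge. ∎

## 3. Proof of Theorem 1

**Step 1: the threshold $\mu_K$.** Take $\psi\in C_c^\infty(0,\infty)$ of mass $\mu$, place $\sqrt\lambda\,\psi(\lambda s)$ on a half-line, and let $\lambda\to0$. This shows that $\mathcal E(\mu)\le0$ for all $\mu$.

For $u\ne0$, the number $6E(u)=3T(u)-P(u)$ has the sign of $\rho(u)-M(u)$. Hence $\mathcal E(\mu)=0$ for $\mu\le\mu_K$, and there is no ground state for $\mu<\mu_K$. Multiplying $u$ by a nonzero constant does not change $\rho(u)$. So for $\mu>\mu_K$ there is a $u$ with $\rho(u)<M(u)=\mu$, and $\mathcal E(\mu)<0$.

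**Step 2: concentration.** The function $\phi(s)=\operatorname{sech}^{1/2}(2s/\sqrt3)$ satisfies
$$
\int_0^\infty\phi^2=\mu_+,\qquad 3\int_0^\infty\phi'^2=\int_0^\infty\phi^6=\frac{\mu_+}2 .
$$
Given $m>\mu_+$, let $v$ be the positive multiple of $(\phi-\delta)_+$ that has mass $m$ on $(0,\infty)$. As $\delta\downarrow0$, it converges in $H^1$ to $t\phi$, where $t=\sqrt{m/\mu_+}>1$. So for small $\delta$,
$$
v\text{ has bounded support},\qquad\int_0^\infty v^2=m,\qquad\int_0^\infty(3v'^2-v^6)<0.\tag{9}
$$
Passing to $v_\lambda(s)=\sqrt\lambda\,v(\lambda s)$ preserves the mass and multiplies the last integral by $\lambda^2$. As $\lambda\to\infty$, the support shrinks to $0$.

Place $v_\lambda$ on a bounded edge, with $s$ the distance from its midpoint, and extend by zero. The mass is $2m$ and the energy tends to $-\infty$. Thus for $\mu>\mu_{\mathbb R}$ we have $\mathcal E(\mu)=-\infty$ and no ground state. By Step 1, $\mu_K\le\mu_{\mathbb R}$.

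If there is a terminal edge, place $v_\lambda$ on it, with $s$ the distance from the vertex of degree one. This gives $\mathcal E(\mu)=-\infty$ for all $\mu>\mu_+$.

**Step 3: cases (i) and (ii).** By (6), $E(u)>0$ whenever $0<M(u)\le\mu_+$. By Step 1, it follows that on every graph $\mu_K\ge\mu_+$ and no ground state has mass at most $\mu_+$. If $G$ has a cycle covering, (7) gives the same conclusions with $\mu_{\mathbb R}$ in place of $\mu_+$. Together with Steps 1 and 2, this proves the opening assertions of the theorem, (i) and (ii).

**Step 4: existence.** *Suppose that $G$ has no terminal edge and $\mu_K<\mu_{\mathbb R}$. We show that there is a ground state for every $\mu\in[\mu_K,\mu_{\mathbb R}]$.*

Choose nonzero functions $u_n\ge0$ with
$$
E(u_n)\le0,\qquad M(u_n)\le\mu_{\mathbb R},\qquad M(u_n)\to\mu,\qquad E(u_n)\to\mathcal E(\mu).
$$
If $\mu>\mu_K$, take a minimizing sequence; here $\mathcal E(\mu)=-\infty$ is not yet excluded. If $\mu=\mu_K$, take $\rho(u_n)\to\mu_K$ and normalize by $M(u_n)=\rho(u_n)$, so that $E(u_n)=0$.

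Put $h_n=\max_Ku_n$. Suppose that $h_n\to\infty$ along a subsequence. Since $1-\tanh$ decays exponentially, (8) gives
$$
0\ge6E(u_n)\ge h_n^4\big(\mu_{\mathbb R}-M(u_n)\big)-o(1)\ge-o(1).
$$
This forces $\mu=\mu_{\mathbb R}$ and $\mathcal E(\mu_{\mathbb R})=0$, which contradicts Step 1 because $\mu_K<\mu_{\mathbb R}$. So $(h_n)$ is bounded.

From $E(u_n)\le0$ we get
$$
0<3T(u_n)\le P(u_n)\le|K|h_n^6,\tag{10}
$$
so $(u_n)$ is bounded in $H^1(G)$. Also, integrating $(u^2)'$ along a ray $\gamma$ from $x$ gives, for any $u\in H^1(G)$,
$$
u(x)^4\le4\int_\gamma u^2\int_\gamma u'^2.\tag{11}
$$
By (10) and (11), $0<h_n^4\le\frac43\mu_{\mathbb R}|K|h_n^6$. So $(h_n)$ is bounded away from zero.

A subsequence of $(u_n)$ therefore converges, weakly in $H^1(G)$ and uniformly on $K$, to some $u\ne0$. By lower semicontinuity, $M(u)\le\mu$ and $E(u)\le\mathcal E(\mu)\le0$. Choose $t\ge1$ with $M(tu)=\mu$. Then
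$$
E(tu)\le t^2E(u)\le E(u)\le\mathcal E(\mu),
$$
so $tu$ is a ground state.

**Step 5: cases (iii) and (iv).** Let $G$ have no terminal edge. If $\mu_K=\mu_+$, Step 4 would give a ground state of mass $\mu_+$, contrary to Step 3. So $\mu_K>\mu_+$. With Steps 1, 2 and 4, this proves (iv). Since $\sqrt3<\mu_{\mathbb R}$, it also proves (iii) once we show that $\mu_K<\sqrt3$ when there is only one half-line.

Let $L=|K|$, and let $\psi$ be a smooth function supported in the interior of a bounded edge, with $\int\psi=L$. Put $u=1+\delta\psi$ on $K$ and $u(s)=e^{-s/(2L)}$ on the half-line. Up to errors $O(\delta^2)$,
$$
M(u)=2L(1+\delta),\qquad T(u)=\frac1{4L},\qquad P(u)=L(1+6\delta).
$$
Hence $\mu_K^2\le\rho(u)^2=3(1-4\delta)+O(\delta^2)<3$ for small $\delta>0$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

**(a)** Take $v$ as in (9) with $m=\mu_++\varepsilon/2$, supported in $[0,r]$. Let $G$ consist of the edge $[0,r]$, a loop at $0$, and one or two half-lines at $r$. It has type (iii) or (iv), respectively. Extend $v$ by the constant $v(0)$ on the loop and by zero on the half-lines. The energy is negative, and the mass is less than $\mu_++\varepsilon$ if the loop is short enough. By Step 1, $\mu_K<\mu_++\varepsilon$.

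**(b)** Attach $n\ge4$ loops of length $2$ and one half-line $H$ to a vertex $a$. Let $u\ge0$ be a ground state of mass $M=\mu_K<\sqrt3$, and let $h=\max_Ku$. Since $E(u)=0$, we have $0<3T=P\le h^4\int_Ku^2$. In particular, $T\le h^4$.

The core is a closed path of length $2n$, so two non-overlapping paths of length $n$ start at each of its points. Thus (8) holds with $\ell=n$, and
$$
\tanh\frac{nh^2-M}{\sqrt3}\le\frac M{\mu_{\mathbb R}}<\frac2\pi<\tanh1 .
$$
Hence $nh^2<2\sqrt3$, so $h<2/\sqrt n\le1$. Every point of $K$ is within distance $1$ of $a$, so $u(a)\ge h-\sqrt T\ge h(1-h)$. Using (11) on $H$,
$$
M^2T\ge4T\int_Hu^2\int_Ku^2\ge u(a)^4\int_Ku^2\ge3T(1-h)^4 .
$$
Therefore $\mu_K\ge\sqrt3\,(1-2/\sqrt n)^2$, which tends to $\sqrt3$.

**(c)** Join two vertices $a,b$ by an edge $B$ of length $1/50$. Attach two loops $\Lambda_1,\Lambda_2$ of length $10$ at $a$, and three half-lines at $b$. The edge $B$ lies on no cycle, so the graph has type (iv).

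By Steps 1 and 2, it suffices to show that $E(u)>0$ whenever $u\ge0$ and $0<M(u)\le\mu_{\mathbb R}$. We may assume $h=\max_Ku>0$. By (1) and (2), it is then enough to prove
$$
F(G)>2\Phi(h).\tag{12}
$$
Let $u(x)=h$, where by symmetry $x\in\Lambda_1\cup B$.

*Case 1: $h\ge1$ or $u(a)=0$.* From $x$ there are a path to $a$ (possibly of length zero) and a ray, which overlap neither each other nor $\Lambda_2$. By Lemma 3(a),(b), together they contribute more than $2\Phi(h)-\Phi(u(a))$. It remains to check that $F(\Lambda_2)\ge\Phi(u(a))$. This is trivial if $u(a)=0$. If $h\ge1$, apply Lemma 3(c) to the two halves of $\Lambda_2$, noting that
$$
\tanh\frac{5-\mu_{\mathbb R}}{\sqrt3}>\tanh1>\frac12 .
$$

*Case 2: $h<1$ and $u(a)>0$.* Let $p=\max_Bu>0$. Then $F(\Lambda_1)\ge2\Phi(h)-2\Phi(p)$. This is trivial if $x\in B$, and otherwise follows from Lemma 3(a) on the two arcs from $x$ to $a$. So we need more than $2\Phi(p)$ from $B$ and the half-lines.

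For $0\le\sigma\le1$ we have $w(\sigma t)\ge\sigma w(t)$, and hence $\Phi(\sigma t)\ge\sigma^2\Phi(t)$. If $u(b)\ge\frac56p$, the three half-lines therefore contribute at least $3\cdot\frac{25}{36}\Phi(p)>2\Phi(p)$, by Lemma 3(b). If $u(b)<\frac56p$, then Cauchy–Schwarz and (1) give
$$
F(B)\ge3\int_Bu'^2\ge150\,(p/6)^2>2\sqrt3\,p^2\ge2\Phi(p).
$$
This proves (12). ∎

**Remark.** The graph in (c) also has critical mass $\mu_{\mathbb R}$, and no ground states, for the energy $\frac12\int_Gu'^2-\frac16\int_Gu^6$ of [AST]. Such graphs were expected to exist in [AST, §1], and the authors of [PSV, §1] noted that they knew no example.

To see this, take $h=\max_Gu$ and drop $\mathbf 1_K$ from $f$. Lemma 3 still holds, except that equality is now possible in (b), and only when $u>0$ along the whole ray. Case 2 is unchanged. Case 1 gives $F(G)\ge2\Phi(h)$. So does the additional case in which $x$ lies on a half-line, since two non-overlapping rays then start at $x$. In these last two cases, one ray passes through $b$ and some half-line is unused. Equality would force $u(b)>0$, and the unused half-line would then contribute a positive amount. So (12) holds again.

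## References

[AST] R. Adami, E. Serra, P. Tilli, *Negative energy ground states for the $L^2$-critical NLSE on metric graphs*, Comm. Math. Phys. 352 (2017), 387–406.

[B] E. B. Bogomol'nyi, *The stability of classical solutions*, Soviet J. Nuclear Phys. 24 (1976), 449–454.

[BCT] W. Borrelli, R. Carlone, L. Tentarelli, *An overview on the standing waves of nonlinear Schrödinger and Dirac equations on metric graphs with localized nonlinearity*, arXiv:1901.02696.

[D] S. Dovetta, *Mass-constrained ground states of the stationary NLSE on periodic metric graphs*, arXiv:1811.06798.

[Di] R. Diestel, *Graph Theory*, Graduate Texts in Mathematics 173, Springer.

[DT] S. Dovetta, L. Tentarelli, *$L^2$-critical NLS on noncompact metric graphs with localized nonlinearity: topological and metric features*, Calc. Var. Partial Differential Equations 58 (2019), art. 108; arXiv:1811.02387.

[MM] L. Modica, S. Mortola, *Un esempio di $\Gamma$-convergenza*, Boll. Un. Mat. Ital. B (5) 14 (1977), 285–299.

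[N] B. Sz.-Nagy, *Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung*, Acta Sci. Math. (Szeged) 10 (1941), 64–74.

[PS] D. Pierotti, N. Soave, *Ground states for the NLS equation with combined nonlinearities on non-compact metric graphs*, arXiv:2011.00276.

[PSV] D. Pierotti, N. Soave, G. Verzini, *Local minimizers in absence of ground states for the critical NLS energy on metric graphs*, arXiv:1909.11533.
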